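\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Singular loci in affine types]{Singular loci of Schubert varieties in all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular locus and the non-rationally smooth (nrs) locus of a Schubert variety $X_w$ in an untwisted affine flag variety of arbitrary type. We show that the number of torus-stable curves through a fixed point is, up to a fixed periodicity, a concave function of the translation part of that point. Using this and a tangent space argument, we bound the number and the codimensions of the components of both loci in terms of the root system alone. For non-spiral $w$ we describe both loci by means of Minkowski sums, starting from a finite list of Schubert varieties in the affine Grassmannian. In particular, such an $X_w$ has at most $|W_f|^2$ smooth fixed points, where $W_f$ is the finite Weyl group. In type $\tilde A_n$, a fixed point of a non-spiral $X_w$ is nrs exactly when it lies on more than $\dim X_w$ torus-stable curves. These results extend theorems of Boe and Graham for $\tilde A_2$.
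\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Schubert variety $X_w$ is rationally smooth at the fixed point $x$ exactly when the Kazhdan--Lusztig polynomial $P_{x,w}$ equals $1$. The points where this fails form a union of smaller Schubert varieties, as do the singular points, and a basic problem is to find the components of these two loci. In an infinite-dimensional flag variety one wants answers that are uniform in $w$. Boe and Graham \cite{BG24}, building on work of Graham and Li \cite{GL}, found such answers in type $\tilde A_2$. They pointed out that $\tilde A_1$ was the only other infinite type with a similar picture.

Here we treat all affine types at once. Some of our results hold for every Schubert variety. They show that both loci are controlled by a bounded number of points near $w$. The others concern non-spiral elements, which have density one in the affine Weyl group, and describe the loci in terms of convex geometry.

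Several special cases were known. For spherical Schubert varieties, the smooth locus is the open orbit \cite{EM,MOV}, and rational smoothness is governed by weight multiplicities \cite{Lus}. Billey and Mitchell \cite{BM} classified the Schubert varieties in affine Grassmannians that are smooth, or rationally smooth, at every point. Kuttler and Lakshmibai \cite{KuLa} found the singular loci of two families in type $\tilde A_n$. Most recently, Gaetz and Gao \cite{GG} reduced the Lookup Conjecture of \cite{BG03} to rank three, and proved it in finite type and in type $\tilde A_n$. That conjecture tests one point $x$ by counting curves at $x$ and at its upper neighbors. We do not settle its remaining cases, and our proofs do not use it.

To state the results, let $\Phi$ be the finite root system and $W_f$ its Weyl group. Write elements of the affine Weyl group as $x=t(\mu)v$, with $t(\mu)$ a translation and $v\in W_f$. For $x\le w$, let $q^w_x$ be the number of reflections $s$ with $sx\le w$, minus $\ell(w)$. Let $M$ be the least common multiple of the nonzero coefficients of the coroots in the basis of simple coroots. Thus $M=1$ in type $A$, $M\le2$ in the classical types, and $M\le60$ always.

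Fix $w$ and $v$. It follows from a theorem of Schremmer \cite{Sch} that the $\mu$ with $t(\mu)v\le w$ are the lattice points of a polytope. These $|W_f|$ polytopes take the place of the Bruhat hexagon of \cite{BG24}. Our first main result is that $q^w_{t(\mu)v}$ is a concave function of $\mu$ on each coset of $M$ times the coroot lattice (Theorem \ref{t:concave}). As a consequence, every component of the nrs locus of every $X_w$ has codimension less than $2M|\Phi|$ (Theorem \ref{t:nrsbound}). So the entire nrs locus is determined by a number of values $q^w_y$ that is bounded independently of $w$. We also show that every smooth point $x$ has $\ell(w)-\ell(x)\le|\Phi|$, and that all but finitely many $X_w$ are singular in codimension $2$ (Theorem \ref{t:singbound}). Bounds of this kind can fail in indefinite type (Remark \ref{r:indefinite}).

Call $w$ \emph{spiral} if its alcove lies in one of the strips $0<(\gc,\cdot)<1$ with $\gc$ a positive root. The non-spiral elements form the lowest two-sided cell, and each has a factorization $w=d\,n_\gl\,d'^{-1}$. Here $n_\gl$ indexes a spherical Schubert variety, and $d,d'$ belong to a fixed finite set. The polytopes of $w$ are then Minkowski sums of three polytopes. A point is rationally smooth if and only if it decomposes in only one way and its three summands are rationally smooth (Theorem \ref{t:rs}). This is a direct consequence of Xi's factorization of the Kazhdan--Lusztig basis \cite{Xi}.

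Combining this description with concavity and with a result of \cite{GG} on the affine Grassmannian, we prove that for non-spiral $w$ in type $\tilde A_n$, the point $x$ is nrs if and only if $q^w_x>0$ (Theorem \ref{t:typeA}). This is stronger than the Lookup Conjecture for such $w$. For $n=2$ it is the main theorem of \cite{BG24}.

Finally, we determine the smooth points of a non-spiral $X_w$ in any type (Theorem \ref{t:smooth}). They are vertices of the polytopes of $w$, and there are at most $|W_f|^2$ of them. This accounts for the number $36$ in \cite{BG24}. Our descriptions take as input the singularities of the finitely many varieties attached to $d$ and $d'$, for which we do not give a closed formula.

\section{Affine Weyl groups and Schubert varieties}

\subsection{Affine Weyl groups}
Let $\Phi$ be a reduced irreducible root system spanning a Euclidean space $V$, with simple roots $\ga_1,\dots,\ga_r$. Let $w_0$ be the longest element of $W_f$. Let $Q\subset L$ be the coroot and coweight lattices, $\omega_1,\dots,\omega_r$ the basis dual to the simple coroots, and $\rho\in L$ the sum of the fundamental coweights. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of positive coroots.

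It is convenient to use the extended group $W=L\rtimes W_f$. Multiplication by an element of length $0$ preserves the Bruhat order and all the invariants considered below. The reflections are the maps $s_{\gc,k}=t(k\gc^\vee)s_\gc$, with mirrors $H_{\gc,k}=\{(\gc,\cdot)=k\}$. Let $o$ be the center of the fundamental alcove $A_\circ$. Then $s_{\gc,k}x<x$ if and only if $H_{\gc,k}$ separates $o$ from $xo$. Set
\[
l_\gc(x)=\lfloor(\gc,xo)\rfloor-\lfloor(\gc,o)\rfloor .
\]
We have $\ell(x)=\sum_{\gc>0}|l_\gc(x)|$ and $l_\gc(t(\mu)x)=l_\gc(x)+(\gc,\mu)$. An element $w$ is spiral exactly when some $l_\gc(w)$ vanishes.

\begin{Lem}\label{l:string}
Let $W_\gc$ be the group generated by the $s_{\gc,k}$, $k\in\Z$. Then $l_\gc$ is a bijection from any coset $W_\gc x$ to $\Z$. Two elements of the coset differ by a reflection if and only if their images have opposite parity. If $y,y'\in W_\gc x$ and $|l_\gc(y)|<|l_\gc(y')|$, then $y<y'$.
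\end{Lem}

\begin{proof}
The group $W_\gc$ acts simply transitively on the strips between consecutive $H_{\gc,k}$, which gives the first two assertions. For the last we may assume $|l_\gc(y')|=|l_\gc(y)|+1$. Then the mirror exchanging $y$ and $y'$ separates $o$ from $y'o$.
\end{proof}

\subsection{Schubert varieties}
Let $G$ be the complex adjoint group with root system $\Phi$. Put $\cg=G(\C((z)))$ and $\ck=G(\C[[z]])$, and let $\cb\subset\ck$ be the Iwahori subgroup. Let $T$ be the maximal torus of $G$ extended by loop rotation. The components of $\cg/\cb$ are copies of the Kac--Moody flag variety. We identify its $T$-fixed points with the elements of $W$. An affine root is a function $a=(\gc,\cdot)+k$, with reflection $s_a$, and the imaginary roots are the nonzero integer constants. The affine roots of $x\cb x^{-1}$ are those that are positive on $xA_\circ$.

We use the following standard facts; see \cite{Car} and \cite[Chapters 8 and 12]{Kum}. The Schubert variety $X_w$ is normal, of dimension $\ell(w)$. Its singular and nrs loci are unions of Schubert varieties. Its $T$-stable curves through $x$ correspond to the reflections $s$ with $sx\le w$, and $q^w_x\ge0$. Moreover,
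\begin{equation}\label{e:CP}
\begin{split}
X_w\text{ is rationally smooth at }x&\iff P_{x,w}(1)=1\\
&\iff q^w_y=0\text{ for all }y\in[x,w].
\end{split}
\end{equation}
The last condition is the Carrell--Peterson criterion. It involves only the Coxeter group, so our results on rational smoothness apply to twisted affine types as well. Note that
\begin{equation}\label{e:up}
\#\{\text{reflections } s: x<sx\le w\}=\ell(w)-\ell(x)+q^w_x .
\end{equation}

The next lemma rests on the familiar device of producing tangent vectors in imaginary directions; compare \cite{KuLa,PZ}.

\begin{Lem}\label{l:tangent}
Suppose $X_w$ is smooth at $x$. Let $a,b$ be affine roots that are positive on $xA_\circ$. Assume that $s_ax\le w$ and that $b$ is positive on $A_\circ$.

\noindent (a) The function $a-b$ is not a positive constant.

\noindent (b) If $a-b$ is an affine root that is positive on $xA_\circ$, then $s_{a-b}x\le w$.
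\end{Lem}

\begin{proof}
The tangent space $T_xX_w$ is a subspace of $\operatorname{Lie}\cg/\operatorname{Lie}(x\cb x^{-1})$. By smoothness it is spanned by the tangent lines of the $T$-stable curves. So its weights are exactly the $-a'$, where $a'$ is an affine root positive on $xA_\circ$ with $s_{a'}x\le w$. The root subgroup of $b$ fixes $x$ and preserves $X_w$. Hence $T_xX_w$ contains the bracket of root vectors for $b$ and $-a$. If $a-b$ is a positive constant, or an affine root positive on $xA_\circ$, this bracket is a nonzero vector of weight $b-a$ in the quotient. Both assertions follow.
\end{proof}

\subsection{The affine Grassmannian}
The fixed points of $\Gr=\cg/\ck$ are indexed by $L$, and the $T$-stable curves join $p$ to the points $s_{\gc,k}p\neq p$. Let $W^{\max}$ be the set of $y\in W$ that are longest in $yW_f$. For such $y$, the variety $X_y$ is the preimage of a Schubert variety $Y_y\subset\Gr$ under a smooth map. Let $\Pi_y\subset L$ be the set of fixed points of $Y_y$. For $p\in\Pi_y$ and $x=t(p)v$, the numbers
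\[
m_y(p)=P_{x,y}(1),\qquad q_y(p)=q^y_x
\]
do not depend on $v$.

If $p$ belongs to a finite set $\Pi\subset L$, the \emph{$\gc$-chord} of $\Pi$ through $p$ is $C_\gc(p)=\Pi\cap(p+\Z\gc^\vee)$. The set $\Pi$ will be clear from the context. Counting reflections gives
\begin{equation}\label{e:qGr}
q_y(p)=\sum_{\gc>0}|C_\gc(p)|-\ell(y).
\end{equation}
The sets $\Pi_y$ and their convex hulls are studied in \cite{BH}. We prove the two facts about them that we need.

\begin{Lem}\label{l:Gr}
Let $y\in W^{\max}$.

\noindent (a) For $\gc>0$, each $\gc$-chord of $\Pi_y$ is an unbroken string, and $\gc$ takes the value $0$ or $1$ at its midpoint.

\noindent (b) For each $u\in W_f$ there is exactly one $p_u\in\Pi_y$ such that $p_u+\gb^\vee\notin\Pi_y$ for all $\gb\in u\Phi^+$. For every $p\in\Pi_y$ we have $u^{-1}p\le u^{-1}p_u$.
\end{Lem}

\begin{proof}
(a) Let $p\in\Pi_y$ and $p'\in p+\Z\gc^\vee$, and suppose $(\gc,p')$ is closer to $1/2$ than $(\gc,p)$ is. The mirror exchanging $p$ and $p'$ separates $t(p)o$ from $o$, so $p'\in\Pi_y$. This implies (a).

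(b) Starting from any $p\in\Pi_y$, add coroots of $u\Phi^+$ one at a time, staying in $\Pi_y$ for as long as possible. This shows that only uniqueness needs proof.

Let $p_u$ have the stated property. It has a $T$-stable affine neighborhood $U$ in $Y_y$ in which it is attractive. By \cite[Theorem 17]{Bri}, there is a finite equivariant map from $U$ to a $T$-module whose weights are positive multiples of the weights of the $T$-stable curves through $p_u$. The fiber over $0$ is $\{p_u\}$. By (a), all these curves lead to points $p_u-k\gb^\vee$ with $\gb\in u\Phi^+$ and $k>0$. So a one-parameter subgroup depending only on $u$ contracts the module to $0$, and hence contracts $U$ to $p_u$. Since $Y_y$ is irreducible, any two such neighborhoods meet. Thus $p_u$ is unique.
\end{proof}

We call $p_u$ the \emph{$u$-vertex} of $\Pi_y$. Part (b) also applies to the sets $\pm v\Pi_y$ for $v\in W_f$.

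\section{Bruhat polytopes and the values of \texorpdfstring{$q$}{q}}

In this section $w$ is arbitrary. For $v\in W_f$, put
\[
\cp_v=\{\mu\in L: t(\mu)v\le w\}.
\]
This set lies in a single coset of $Q$. If $x=t(\mu)v\le w$, then $s_{\gc,k}x=t(s_{\gc,k}\mu)s_\gc v$. Therefore
\begin{equation}\label{e:q}
q^w_x=\sum_{\gc>0}N_\gc(\mu)-\ell(w),\qquad
N_\gc(\mu)=|\cp_{s_\gc v}\cap(\mu+\Z\gc^\vee)|.
\end{equation}

Let $\wt\colon W_f\times W_f\to Q$ be the weight function of the quantum Bruhat graph. We need only the properties $\wt(u,u)=0$ and $\wt(u,u'')\le\wt(u,u')+\wt(u',u'')$; see \cite[Section 3]{Sch}.

\begin{Thm}[{Schremmer \cite[Theorem 1.1]{Sch}}]\label{t:Sch}
We have $v\,t(\nu)\le v'\,t(\nu')$ if and only if for each $u\in W_f$ there is $u'\in W_f$ with
\[
u^{-1}\nu+\wt(u',u)+\wt(vu,v'u')\le u'^{-1}\nu'.
\]
\end{Thm}

For $u\in W_f$, define a transitive relation, a form of the semi-infinite order, by
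\[
v\,t(\nu)\preceq_u v'\,t(\nu')\iff u^{-1}\nu+\wt(vu,v'u)\le u^{-1}\nu'.
\]
Given $x,y\in W$, for all sufficiently large $N$ we have
\begin{equation}\label{e:limit}
x\,t(Nu\rho)\le y\,t(Nu\rho)\ \Longrightarrow\ x\preceq_u y.
\end{equation}
Indeed, apply Theorem \ref{t:Sch} with this $u$. If $u'\ne u$, then $\rho-u'^{-1}u\rho$ is a nonzero sum of positive coroots, so the inequality in the theorem fails for large $N$. If $u'=u$, it says that $x\preceq_uy$.

\begin{Prop}\label{p:polytope}
There are elements $w_u\le w$, for $u\in W_f$, such that $x\le w$ if and only if $x\preceq_uw_u$ for all $u$. In particular, $\cp_v$ is the intersection of a coset of $Q$ with a convex polytope.
\end{Prop}

\begin{proof}
Choose $N$ so that \eqref{e:limit} holds for all $x,y\le w$. The set $\{x\,t(Nu\rho):x\le w\}$ has a greatest element, the Demazure product of $w$ and $t(Nu\rho)$; see \cite{He}. Write it as $w_u\,t(Nu\rho)$. Then $x\le w$ implies $x\preceq_uw_u$.

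Conversely, suppose $x\preceq_uw_u$ for all $u$. Add this inequality to the one that Theorem \ref{t:Sch} provides for $w_u\le w$ and the same $u$. The triangle inequality for $\wt$ then gives the criterion for $x\le w$.

Finally, for fixed $v$, the condition $t(\mu)v\preceq_uw_u$ consists of a congruence modulo $Q$ and upper bounds on the numbers $(vu\omega_i,\mu)$.
\end{proof}

\begin{Thm}\label{t:concave}
Fix $w\in W$, $v\in W_f$ and $\mu_0\in L$. On $\cp_v\cap(\mu_0+MQ)$, each $N_\gc$ is the minimum of finitely many affine functions. Hence so is the function $\mu\mapsto q^w_{t(\mu)v}$.
\end{Thm}

\begin{proof}
Let $x=t(\mu)v\le w$ and $\gc>0$. We have $s_{\gc,k}x=s_\gc v\,t(v^{-1}(\mu-k\gc^\vee))$. So the condition $s_{\gc,k}x\preceq_uw_u$ consists of the $r$ inequalities
\begin{equation}\label{e:ineq}
(\omega,\mu)-k(\omega,\gc^\vee)\le c,\qquad \omega=vu\omega_i,
\end{equation}
with constants $c$ that do not depend on $\mu$ or $k$. The congruence modulo $Q$ is automatic. By Proposition \ref{p:polytope}, $N_\gc(\mu)$ is the number of integers $k$ satisfying \eqref{e:ineq} for all $u$ and $i$.

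We claim that each inequality \eqref{e:ineq} holds either for all $k\ge1$ or for all $k\le0$. Suppose $(\gc,vu\rho)>0$ and $k\ge1$. For large $N$, the hyperplane $H_{\gc,k}$ separates $A_\circ$ from the alcove of $x\,t(Nu\rho)=t(Nvu\rho)x$. By \eqref{e:limit},
\[
s_{\gc,k}x\preceq_ux\preceq_uw_u .
\]
If $(\gc,vu\rho)<0$, the same argument applies to every $k\le0$. This proves the claim.

It follows that the inequalities with $(\omega,\gc^\vee)=0$ always hold. Those with $(\omega,\gc^\vee)>0$ are lower bounds on $k$, all satisfied by $k=1$. Those with $(\omega,\gc^\vee)<0$ are upper bounds on $k$, all satisfied by $k=0$. Thus the solutions are the integers $k_-\le k\le k_+$, where $k_-\le1$ and $k_+\ge0$. Their number is $k_+-k_-+1$, even when there are none. Explicitly,
\[
N_\gc(\mu)=1+\min_{(\omega,\gc^\vee)>0}\left\lfloor\frac{c-(\omega,\mu)}{(\omega,\gc^\vee)}\right\rfloor
+\min_{(\omega,\gc^\vee)<0}\left\lfloor\frac{c-(\omega,\mu)}{|(\omega,\gc^\vee)|}\right\rfloor,
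\]
where the minima run over the inequalities \eqref{e:ineq}. Every denominator divides $M$, so every floor is an affine function on $\mu_0+MQ$.
\end{proof}

\section{Codimension of the singular and nrs loci}

\begin{Thm}\label{t:nrsbound}
For every $w\in W$, each irreducible component of the nrs locus of $X_w$ has codimension less than $2M|\Phi|$.
\end{Thm}

\begin{proof}
Let $x$ be a maximal nrs point. By \eqref{e:CP}, $q^w_x>0$, while $q^w_y=0$ whenever $x<y\le w$. Fix a pair of roots $\pm\gc$, with the sign chosen so that $l=l_\gc(x)\ge0$. We claim that at most $4M$ reflections $s\in W_\gc$ satisfy $x<sx\le w$.

Suppose not. By Lemma \ref{l:string}, the elements $sx>x$ have $|l_\gc|=l+1,l+3,\dots$, with two elements for each value. So one of those below $w$ has $|l_\gc|\ge l+4M+1$. Put $x_j=t(jM\gc^\vee)x$, so that $l_\gc(x_j)=l+2jM$. Lemma \ref{l:string} gives $x<x_1<x_2\le w$. By Theorem \ref{t:concave},
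\[
0=2q^w_{x_1}\ge q^w_x+q^w_{x_2}>0,
\]
a contradiction. Summing over the $|\Phi|/2$ pairs of roots and using \eqref{e:up}, we obtain $\ell(w)-\ell(x)+q^w_x\le2M|\Phi|$.
\end{proof}

The constant is not sharp: in type $\tilde A_2$ the codimension is at most $4$ \cite{BG24}.

\begin{Thm}\label{t:singbound}
(a) If $X_w$ is smooth at $x$, then $\ell(w)-\ell(x)\le|\Phi|$. Hence each component of the singular locus has codimension at most $|\Phi|+1$.

\noindent (b) For all but finitely many $w$, the singular locus of $X_w$ has codimension $2$.
\end{Thm}

\begin{proof}
(a) By \eqref{e:up}, there are $\ell(w)-\ell(x)$ affine roots $a$ that are positive on both $A_\circ$ and $xA_\circ$ and satisfy $s_ax\le w$. By Lemma \ref{l:tangent}(a), no two of them have the same linear part. This proves the inequality. A maximal singular point is covered by a smooth point, which gives the second assertion.

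(b) Choose a positive system $\Psi$ for which $wo-o$ is dominant. Then $l_\gb(w)\ge0$ for $\gb\in\Psi$. For all but finitely many $w$, some simple root $\ga$ of $\Psi$ has $(\ga,wo-o)\ge3$. Put $x=t(-\ga^\vee)w$. If $\gb\in\Psi$ involves $\ga$, then $l_\gb(w)\ge3\ge(\gb,\ga^\vee)$. Otherwise $(\gb,\ga^\vee)\le0$. So $l_\gb(x)\ge0$ for all $\gb\in\Psi$, and therefore $\ell(x)=\ell(w)-2$. Also $l=l_\ga(x)\ge1$, and $x<w$ by Lemma \ref{l:string}. Since $X_w$ is normal, it suffices to show that $x$ is singular.

Suppose $x$ is smooth. Put $a_j=(\ga,\cdot)-\lfloor(\ga,o)\rfloor-j$ and $y=s_{a_{l+1}}x$, so that $x<y<w$. By Lemma \ref{l:string} and \eqref{e:up}, the tangent weights with linear part $\pm\ga$ are, up to sign,
\[
a_0,\dots,a_{l+1}\ \text{ at }x,\qquad a_1,\dots,a_{l+2}\ \text{ at }y.
\]
The curve joining $x$ to $y$ lies in the smooth locus, and it is fixed pointwise by the kernel of $a_{l+1}$ in $T$. So the tangent weights at $x$ and $y$ agree modulo $a_{l+1}$. The weights that become constants are those just listed. The constant $\pm(l+1)$ occurs at $x$ but not at $y$, a contradiction.
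\end{proof}

The first bound in (a) is sharp. If $w$ is the longest element of a double coset $W_ft(\gl)W_f$ with $\gl$ regular, then the shortest element is a smooth point of length $\ell(w)-|\Phi|$.

\begin{Cor}\label{c:test}
A point $x$ is nrs in $X_w$ if and only if $q^w_y>0$ for some $y\in[x,w]$ with $\ell(w)-\ell(y)<2M|\Phi|$. The number of $y\le w$ in this range of lengths is bounded in terms of $\Phi$. So are the number of smooth fixed points of $X_w$ and the numbers of components of its singular and nrs loci.
\end{Cor}

\begin{proof}
By Lemma \ref{l:string}, an element $y$ covers at most two elements of each coset $W_\gc y$, hence at most $|\Phi|$ elements in all. So at most $|\Phi|^j$ elements $y\le w$ have length $\ell(w)-j$. Now apply Theorems \ref{t:nrsbound} and \ref{t:singbound}.
\end{proof}

\begin{Rem}\label{r:indefinite}
Such bounds do not hold for all Kac--Moody groups. Take a Weyl group with generators $s,b,c,d$, in which $s$ commutes with $b$ and $c$ and all other products of two generators have infinite order. For $k\ge2$, let $w=s(bdc)^ks$ and $x=s(bc)^k$. Then $\ell(w)-\ell(x)=k+1$, and $x$ has $2k$ covers below $w$, so $q^w_x>0$. If $x<y\le w$, a subexpression of $w$ with product $y$ uses every $b$, every $c$ and at least one $d$, and it is determined by $y$. The Bott--Samelson resolution is therefore an isomorphism near $y$. So $X_x$ is a component of both loci, of codimension $k+1$.
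\end{Rem}

\section{The nrs locus for non-spiral elements}

\subsection{Factorization}
For dominant $\gl\in L$, let $n_\gl=w_0t(\gl)$ be the longest element of $W_ft(\gl)W_f$. Define the finite set
\[
D=\{d\in W: 0<(\ga_i,d^{-1}o)<1\text{ for }i=1,\dots,r\}.
\]
For $d\in D$ we have $dw_0\in W^{\max}$. We abbreviate $Y_{dw_0},\Pi_{dw_0},m_{dw_0}$ to $Y_d,\Pi_d,m_d$, and $\Pi_{n_\gl},m_{n_\gl}$ to $\Pi_\gl,m_\gl$. Put $c_w=\sum_xP_{x,w}(1)\,x\in\Z W$.

\begin{Thm}[Shi, Xi, Lusztig]\label{t:known}
(a) The non-spiral elements are the products $w=d\,n_\gl\,d'^{-1}$ with $d,d'\in D$ and $\gl$ dominant. In each such product the lengths add.

\noindent (b) For such a product, $|W_f|^2c_w=c_{dw_0}\,c_{n_\gl}\,c_{w_0d'^{-1}}$.

\noindent (c) The number $m_\gl(\eta)$ is the multiplicity of the weight $\eta$ in the irreducible representation of the dual group with highest weight $\gl$.
\end{Thm}

For (a) see \cite{Shi,Xi}, and for (c) see \cite{Lus}. Part (b) is the factorization theorem of \cite{Xi}, with the Hecke parameter set to $1$; another proof is given in \cite{Bla}.

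For the rest of the paper, $w=d\,n_\gl\,d'^{-1}$ is non-spiral.

\begin{Thm}\label{t:rs}
For each $v\in W_f$ we have $\cp_v=\Pi_d+\Pi_\gl-v\Pi_{d'}$. The variety $X_w$ is rationally smooth at $t(\mu)v$ if and only if $\mu$ has exactly one decomposition
\[
\mu=p+\eta-vp',\qquad p\in\Pi_d,\quad\eta\in\Pi_\gl,\quad p'\in\Pi_{d'},
\]
and this decomposition satisfies $m_d(p)=m_\gl(\eta)=m_{d'}(p')=1$.
\end{Thm}

\begin{proof}
Let $\sigma=\sum_{v\in W_f}v$ and $\chi=\sum_\eta m_\gl(\eta)t(\eta)$. Then $\chi$ is central in $\Z W$, and
\[
c_{dw_0}=\sum_pm_d(p)t(p)\sigma,\qquad c_{n_\gl}=\chi\sigma,\qquad
c_{w_0d'^{-1}}=\sigma\sum_{p'}m_{d'}(p')t(-p').
\]
Since $\sigma^3=|W_f|^2\sigma$, Theorem \ref{t:known}(b) gives
\begin{equation}\label{e:conv}
P_{t(\mu)v,w}(1)=\sum_{p+\eta-vp'=\mu}m_d(p)\,m_\gl(\eta)\,m_{d'}(p').
\end{equation}
Every term is a positive integer. Both assertions follow, the second by \eqref{e:CP}.
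\end{proof}

If $\gl$ is regular, only the vertices of $\Pi_d$ and $\Pi_{d'}$ matter. By a \emph{rectangular face} of $\Pi_\gl$ we mean a $W_f$-translate of
\[
\Bigl\{\gl-\sum_{j\in J}k_j\ga_j^\vee : k_j\in\Z,\ 0\le k_j\le(\ga_j,\gl)\Bigr\},
\]
where the $\ga_j$, $j\in J$, are pairwise orthogonal. We allow $J=\varnothing$.

\begin{Cor}\label{c:regular}
Suppose $\gl$ is regular. Then $X_w$ is rationally smooth at $t(\mu)v$ if and only if $\mu\in p+F-vp'$, where

\noindent (i) $F$ is a rectangular face of $\Pi_\gl$, and $m_d(p)=m_{d'}(p')=1$;

\noindent (ii) some linear function attains its maxima on $\Pi_d$, $\Pi_\gl$ and $-v\Pi_{d'}$ exactly on $\{p\}$, $F$ and $\{-vp'\}$.
\end{Cor}

\begin{proof}
The weights on a rectangular face have multiplicity one, and (ii) makes the decomposition unique. So the conditions are sufficient.

Conversely, let $\mu=p+\eta-vp'$ be as in Theorem \ref{t:rs}. Write $\eta=u\eta_0$, where $\eta_0=\gl-\sum_{j\in J}k_j\ga_j^\vee$ is dominant and all $k_j>0$. Suppose $J$ contains adjacent nodes $i,j$. The weight $\gl-\ga_i^\vee-\ga_j^\vee$ is dominant and has multiplicity $2$. Multiplicities of dominant weights weakly increase as one descends in the dominance order, so $m_\gl(\eta)\ge2$, a contradiction. Thus $J$ defines a rectangular face $F$ containing $\eta$.

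For $j\in J$, both $\eta_0\pm\ga_j^\vee$ are weights. Every other positive root $\gb$ involves some $\ga_i$ with $i\notin J$. Hence $(\gb,\eta_0)>0$, and $\eta_0-\gb^\vee$ is a weight. Let $W_J$ be generated by the $s_{\ga_j}$, $j\in J$. We have shown that $\eta-\gb^\vee\in\Pi_\gl$ for all $\gb\in u_1\Phi^+$ and all $u_1\in uW_J$. By uniqueness of the decomposition and Lemma \ref{l:Gr}(b), the points $p$ and $-vp'$ are the $u_1$-vertices of $\Pi_d$ and $-v\Pi_{d'}$ for every such $u_1$. So the function $\sum_{u_1\in uW_J}(u_1\rho,\cdot)$ satisfies (ii).
\end{proof}

\begin{Rem}
In type $\tilde A_2$, each $Y_d$ is a point or a projective line. If $\Pi_d$ is a segment, condition (ii) fails for the two edges of $\Pi_\gl$ parallel to it. These are the special edges of \cite{BG24}. In type $\tilde C_2$, up to elements of length $0$, the elements of $D$ are $e$, $s_0$, $s_1s_0$ and $s_2s_1s_0$. Each $Y_d$ has one cell in each dimension, so it is rationally smooth \cite{Car}. Hence in both types the conditions on $m_d$ and $m_{d'}$ can be omitted.
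\end{Rem}

\subsection{A convolution map}
We will also need the geometry behind \eqref{e:conv}.

\begin{Lem}\label{l:conv}
Let $y,y'\in W^{\max}$, and suppose $\tilde w=yw_0y'^{-1}$ has length $\ell(y)+\ell(y')-\ell(w_0)$. Let $x=t(\mu)v\le\tilde w$, and consider the decompositions $\mu=p-vp'$ with $p\in\Pi_y$ and $p'\in\Pi_{y'}$.

\noindent (a) If there is only one, then $X_{\tilde w}$ is smooth at $x$ if and only if $Y_y$ is smooth at $p$ and $Y_{y'}$ is smooth at $p'$.

\noindent (b) If there is more than one, then there are two whose first terms differ by a nonzero multiple of a coroot.
\end{Lem}

\begin{proof}
Let
\[
Z=\{(g\ck,h\cb)\in Y_y\times\cg/\cb : g^{-1}h\cb\in X_{y'^{-1}}\}.
\]
This is a locally trivial bundle over $Y_y$ with fiber $X_{y'^{-1}}$. Concatenate reduced words for $yw_0$ and $y'^{-1}$. The resulting Bott--Samelson resolution of $X_{\tilde w}$ factors through a surjection onto $Z$. So the projection $Z\to X_{\tilde w}$ is proper and birational. Since $X_{\tilde w}$ is normal, the fiber over $x$ is connected. Its fixed points correspond to the decompositions of $\mu$.

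If the fiber has positive dimension, it contains a $T$-stable curve of $\Gr$. The two fixed points of this curve give decompositions as in (b). Otherwise the fiber is a point, and the projection is an isomorphism near $x$ by Zariski's main theorem. Then (a) follows from local triviality, because $X_{y'^{-1}}$ is smooth at $v\,t(-p')$ if and only if $X_{y'}$ is smooth at the inverse point.
\end{proof}

We apply this with $(y,y')=(dn_\gl,d'w_0)$, where $\tilde w=w$, and with $(y,y')=(dw_0,n_\gl^{-1})$, where $\tilde w=dn_\gl$. For the first pair, \eqref{e:conv} applied to both $w$ and $y$ gives
\begin{equation}\label{e:conv2}
P_{t(\mu)v,w}(1)=\sum_{p-vp'=\mu}m_y(p)\,m_{y'}(p').
\end{equation}

\section{The nrs locus for affine \texorpdfstring{$A_n$}{An}}

In this section $\Phi$ has type $A_n$, so $M=1$. We use the following result of Gaetz and Gao \cite[Corollary 1.6]{GG}, whose proof is independent of their work on the Lookup Conjecture for the flag variety:
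\begin{equation}\label{e:GG}
\text{if }y\in W^{\max},\ p\in\Pi_y\text{ and }q_y(p)=0,\text{ then }m_y(p)=1.
\end{equation}

\begin{Thm}\label{t:typeA}
Let $w$ be a non-spiral element in type $\tilde A_n$, and let $x\le w$. Then $x$ is nrs in $X_w$ if and only if $q^w_x>0$.
\end{Thm}

The hypothesis on $w$ cannot be dropped, even for $n=2$ \cite{GL}.

Write $x=t(\mu)v$, $y=dn_\gl$ and $y'=d'w_0$. Put $A=\Pi_y$ and $B=v\Pi_{y'}$. Then $\cp_v=A-B$ and $\cp_{s_\gc v}=A-s_\gc B$.

\begin{Lem}\label{l:chords}
Let $\nu=p-b$ with $p\in A$ and $b\in B$, and suppose $q^w_{t(\nu)v}=0$. Then $q_y(p)=q_{y'}(v^{-1}b)=0$, and for every root $\gc$,
\begin{equation}\label{e:chordeq}
\cp_{s_\gc v}\cap(\nu+\Z\gc^\vee)=C_\gc(p)-s_\gc C_\gc(b).
\end{equation}
In particular, $N_\gc(\nu)=|C_\gc(p)|+|C_\gc(b)|-1$.
\end{Lem}

\begin{proof}
The right side of \eqref{e:chordeq} is contained in the left, and it has $|C_\gc(p)|+|C_\gc(b)|-1$ elements. Sum over $\gc>0$, and use \eqref{e:qGr}, \eqref{e:q} and $\ell(w)=\ell(y)+\ell(y')-|\Phi^+|$. This gives
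\[
q^w_{t(\nu)v}\ge q_y(p)+q_{y'}(v^{-1}b)\ge0 .
\]
Equality must hold at every step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:typeA}]
By \eqref{e:CP}, we need only show that $q^w_x=0$ implies rational smoothness. If $\mu$ has a unique decomposition in $A-B$, this follows from Lemma \ref{l:chords}, \eqref{e:GG} and \eqref{e:conv2}. So suppose there are several. By Lemma \ref{l:conv}(b), two of them differ by a multiple of $\gb^\vee$, for some positive root $\gb$. We derive a contradiction in three steps.

\medskip\noindent
{\bf Step 1: Moving to an edge.}
By Theorem \ref{t:concave}, there are affine functions $h_\gc$ with $h_\gc\ge N_\gc$ on $\cp_v$ and $h_\gc(\mu)=N_\gc(\mu)$. The function $h=\sum_{\gc>0}h_\gc-\ell(w)$ satisfies $h(\nu)\ge q^w_{t(\nu)v}\ge0$ on $\cp_v$, and $h(\mu)=0$. Let $F$ be its zero set in $\cp_v$. For $\nu\in F$ we have $q^w_{t(\nu)v}=0$ and $N_\gc(\nu)=h_\gc(\nu)$ for all $\gc$.

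Let $\xi_0$ be the linear part of $-h$. Then $F=F_A-F_B$, where $F_A$ is the set of maxima of $\xi_0$ on $A$ and $F_B$ is its set of minima on $B$. Both of our decompositions of $\mu$ lie in $F_A\times F_B$. So $\xi_0(\gb^\vee)=0$. Hence $F_A$ and $F_B$ are unions of $\gb$-chords, and each contains a $\gb$-chord with at least two points. By Lemma \ref{l:chords},
\[
h_\gb(p-b)=|C_\gb(p)|+|C_\gb(b)|-1\qquad(p\in F_A,\ b\in F_B).
\]
So the linear part $\xi_1$ of $h_\gb$ vanishes on $\gb^\vee$. Moreover, its maxima on $F_A$ and its minima on $F_B$ are the points of the longest $\gb$-chords in those sets.

Let $\xi_2$ be a generic linear function vanishing on $\gb^\vee$, and put $\xi=\xi_0+\varepsilon\xi_1+\varepsilon^2\xi_2$ for small $\varepsilon>0$. Then $\xi(\gc^\vee)=0$ only for $\gc=\pm\gb$. The maxima of $\xi$ on $A$ form a single $\gb$-chord $E_A\subset F_A$, and its minima on $B$ form a single $\gb$-chord $E_B\subset F_B$. Each of these chords has at least two points. Choose
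\[
p_0,\ p_1=p_0+\gb^\vee\ \in E_A,\qquad b_0,\ b_1=b_0+\gb^\vee\ \in E_B .
\]
Then $\nu=p_0-b_0=p_1-b_1$ lies in $F$. In particular, $q_{y'}(v^{-1}b_0)=0$.

\medskip\noindent
{\bf Step 2: Comparing midpoints.}
We claim that every root $\gc$ takes the same value at the midpoints of $C_\gc(b_0)$ and $C_\gc(b_1)$. This is clear for $\gc=\pm\gb$. Otherwise we may assume $\xi(\gc^\vee)>0$. Order each $\gc$-string in the direction of $\gc^\vee$. Then $p_i$ is the last point of $C_\gc(p_i)$, and $b_i$ is the first point of $C_\gc(b_i)$. So the last point of $C_\gc(p_i)-s_\gc C_\gc(b_i)$ is
\[
\nu+\bigl((\gc,b_i)+|C_\gc(b_i)|-1\bigr)\gc^\vee .
\]
By \eqref{e:chordeq}, this point does not depend on $i$. The coefficient of $\gc^\vee$ is the value of $\gc$ at the midpoint of $C_\gc(b_i)$, so the claim follows.

\medskip\noindent
{\bf Step 3: Passing to the affine Grassmannian.}
Let $y^+=d'n_\rho\in W^{\max}$. By Theorem \ref{t:rs}, $v\Pi_{y^+}=B+\Pi_\rho$. Since $\xi$ vanishes on exactly one pair of coroots, its minima on $\Pi_\rho$ are two extremal weights $\eta_0$ and $\eta_1=\eta_0-\gb^\vee$. So the point
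\[
\nu^+=b_0+\eta_0=b_1+\eta_1
\]
has exactly these two decompositions in $B+\Pi_\rho$. By \eqref{e:conv}, $m_{y^+}(v^{-1}\nu^+)\ge2$.

The $\gc$-chord of $B+\Pi_\rho$ through $\nu^+$ is a union of sums $C+C'$, where $C$ and $C'$ are $\gc$-chords of $B$ and $\Pi_\rho$. The root $\gc$ vanishes at the midpoint of $C'$. By Lemma \ref{l:Gr}(a), these sums are unbroken strings, and the values of $\gc$ at their midpoints differ by at most $1$. They are therefore nested. The largest contains $\nu^+$, so it equals $C_\gc(b_i)+C_\gc(\eta_i)$ for $i=0$ or $i=1$.

These two sums coincide. For $\gc=\pm\gb$ this is clear. For other $\gc$, both have the endpoint $\nu^+$, and they have the same midpoint by Step 2. Hence $|C_\gc(\nu^+)|=|C_\gc(b_0)|+|C_\gc(\eta_0)|-1$ for all $\gc$. Since $\ell(y^+)=\ell(y')+\ell(n_\rho)-|\Phi^+|$, formula \eqref{e:qGr} gives
\[
q_{y^+}(v^{-1}\nu^+)=q_{y'}(v^{-1}b_0)+q_{n_\rho}(\eta_0)=0 .
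\]
The last term vanishes because $\eta_0$ is extremal. This contradicts \eqref{e:GG}.
\end{proof}

\section{The locus of smooth points}

We return to arbitrary type. A subset $R$ of a positive system $\Psi$ is an \emph{ideal} if $\gb\in R$, $\gc\in\Psi$ and $\gb+\gc\in\Phi$ imply $\gb+\gc\in R$.

\begin{Prop}\label{p:ideal}
Let $y\in W^{\max}$, and suppose $Y_y$ is smooth at $p$. Then
\[
R=\{\gb\in\Phi:p+\gb^\vee\in\Pi_y\}
\]
is an ideal in the positive system $\Psi=\{\gc\in\Phi:(\gc,o-p)>0\}$. In particular, $p$ is one of the vertices $p_u$. So a Schubert variety in $\Gr$ has at most $|W_f|$ smooth fixed points.
\end{Prop}

\begin{proof}
Choose $v$ with $v\Phi^+=\Psi$, and let $x=t(p)v$. This is a smooth point of $X_y$. For $\gb\in\Phi$, the affine root $a_\gb=1-(\gb,\cdot-p)$ is positive on $xA_\circ$, and $s_{a_\gb}x\le y$ if and only if $\gb\in R$. For $\gc\in\Psi$, the affine root $b_\gc=(\gc,\cdot-p)$ is positive on both $A_\circ$ and $xA_\circ$.

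Let $\gb\in R$. If $-\gb\in\Psi$, then $a_\gb-b_{-\gb}=1$, contrary to Lemma \ref{l:tangent}(a). So $R\subset\Psi$. If $\gc\in\Psi$ and $\gb+\gc\in\Phi$, then $a_\gb-b_\gc=a_{\gb+\gc}$, so $\gb+\gc\in R$ by Lemma \ref{l:tangent}(b). Finally, Lemma \ref{l:Gr}(b) gives $p=p_u$, where $u\Phi^+=-\Psi$.
\end{proof}

For $y=n_\gl$ this recovers the theorem of Evens and Mirkovi\'c \cite{EM}.

\begin{Lem}\label{l:ideals}
Let $R$ and $R'$ be ideals in positive systems $\Psi$ and $\Psi'$, with $R\cap(-R')=\varnothing$. Then $R\cup R'$ is contained in a positive system.
\end{Lem}

\begin{proof}
The set $S=R\cup R'\cup(\Psi\cap\Psi')$ is disjoint from $-S$. By \cite[Ch.~VI, \S1.7, Prop.~22]{Bou}, it suffices to show that $\gb,\gc\in S$ and $\gb+\gc\in\Phi$ imply $\gb+\gc\in S$. This is immediate unless, up to order, $\gb\in R$ and $\gc\in R'$. In that case suppose $\gb+\gc\notin\Psi$. Then $-\gc=\gb+(-\gb-\gc)$ lies in $R$, a contradiction. So $\gb+\gc\in\Psi$, and by symmetry $\gb+\gc\in\Psi'$.
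\end{proof}

For $d\in D$, let $p_u(d)$ be the $u$-vertex of $\Pi_d$, and put
\[
S(d)=\{u\in W_f: Y_d\text{ is smooth at }p_u(d)\}.
\]

\begin{Thm}\label{t:smooth}
Let $w=d\,n_\gl\,d'^{-1}$ be non-spiral. The smooth fixed points of $X_w$ are exactly the elements
\[
x(u,u')=t(p_u(d))\;u\,t(\gl)\,w_0\,u'^{-1}\;t(-p_{u'}(d')),\qquad u\in S(d),\ u'\in S(d').
\]
Each corresponds to a vertex of one of the sets $\cp_v$. There are at most $|W_f|^2$ of them, and exactly $|S(d)|\,|S(d')|$ if $\gl$ is regular.
\end{Thm}

\begin{proof}
Let $y=dn_\gl$. The $u$-vertex of $\Pi_y=\Pi_d+\Pi_\gl$ is $p_u(d)+u\gl$, and it has no other decomposition. Extremal weights lie in the open $\ck$-orbit of a spherical Schubert variety, so they are smooth points. By Lemma \ref{l:conv}(a), $Y_y$ is smooth at its $u$-vertex if and only if $u\in S(d)$.

Now let $u,u'\in W_f$ be arbitrary. Then $x(u,u')=t(\mu)v$, where
\[
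v=uw_0u'^{-1},\qquad \mu=p_u(d)+u\gl-vp_{u'}(d').
\]
Since $-vu'\Phi^+=u\Phi^+$, the three summands are the $u$-vertices of $\Pi_d$, $\Pi_\gl$ and $-v\Pi_{d'}$. So $\mu$ is a vertex of $\cp_v$, and its decomposition is unique. By Lemma \ref{l:conv}(a), $x(u,u')$ is smooth if and only if $u\in S(d)$ and $u'\in S(d')$. If $\gl$ is regular, then $u\gl$ and $v$ determine $u$ and $u'$, so the points $x(u,u')$ are distinct.

It remains to show that every smooth point $x=t(\mu)v$ has this form. By \eqref{e:CP} and \eqref{e:conv2}, there is a unique decomposition $\mu=p-vp'$ with $p\in\Pi_y$ and $p'\in\Pi_{d'}$. By Lemma \ref{l:conv}(a), both $p$ and $p'$ are smooth points. By Proposition \ref{p:ideal}, the sets
\[
R=\{\gb:p+\gb^\vee\in\Pi_y\},\qquad R'=\{\gb:-vp'+\gb^\vee\in-v\Pi_{d'}\}
\]
are ideals in positive systems. If $\gb\in R$ and $-\gb\in R'$, then $\mu=(p+\gb^\vee)+(-vp'-\gb^\vee)$ is a second decomposition. Hence $R\cap(-R')=\varnothing$. By Lemma \ref{l:ideals}, there is $u\in W_f$ with $R\cup R'\subset-u\Phi^+$. By Lemma \ref{l:Gr}(b), $p$ and $-vp'$ are the $u$-vertices of $\Pi_y$ and $-v\Pi_{d'}$. Thus $x=x(u,v^{-1}uw_0)$.
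\end{proof}

In the last corollary, $*$ denotes the Demazure product.

\begin{Cor}\label{c:maxsing}
Suppose $(\ga_i,\gl)\ge2$ for all $i$. The singular locus of $X_w$ is the union of the Schubert varieties indexed by
\[
d\,n_{\gl-\ga_i^\vee}\,d'^{-1}\quad(1\le i\le r),\qquad
y*(n_\gl d'^{-1}),\qquad (d\,n_\gl)*y'^{-1},
\]
where $y$ and $y'$ run over the maximal singular points of $X_{dw_0}$ and $X_{d'w_0}$. The first $r$ of these are components of codimension $2$.
\end{Cor}

\begin{proof}
The lower interval of a Demazure product is the product of the two lower intervals. So $t(\mu)v$ lies below a listed element if and only if $\mu$ has a decomposition $p+\eta-vp'$ in which $\eta$ is not extremal, or $p$ is singular, or $p'$ is singular. By Theorem \ref{t:smooth}, a smooth point has no such decomposition.

Conversely, suppose $\mu$ has no such decomposition, and write $\mu=p+u\gl-vp'$. For each $\gb\in u\Phi^+$, the point $u\gl-\gb^\vee$ is a non-extremal weight. So neither $p$ nor $-vp'$ can be increased by $\gb^\vee$, and both are $u$-vertices. Hence $t(\mu)v$ is smooth, by Theorem \ref{t:smooth}. The last assertion follows from Theorem \ref{t:known}(a) and the normality of $X_w$.
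\end{proof}

\begin{Rem}
In type $\tilde A_2$ every $Y_d$ is smooth, so for regular $\gl$ there are $36$ smooth points, as found in \cite{BG24}. In higher rank a vertex can be singular. In type $\tilde A_3$, take $d=s_1s_3s_0$. Then $Y_d$ is the projective cone over $\mathbb P^1\times\mathbb P^1$, and $\Pi_d$ is the vertex set of a square pyramid. The apex is singular, and it is the $u$-vertex for four elements $u$. So $|S(d)|=20$, and for regular $\gl$ the Schubert variety of $d\,n_\gl\,d^{-1}$ has exactly $400$ smooth fixed points.
\end{Rem}

\end{document}
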